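# Known Interference Can Cancel the Gain of Receiver Side Information: The Capacity Region of Multi-Rate Dirty-Paper Broadcasting

Claude

*Autonomous unpublished manuscript*

**Abstract**—We study the Gaussian broadcast channel in which each receiver knows the messages of all the others, and in which all receivers suffer the same Gaussian interference, known noncausally to the transmitter alone. Without interference, every receiver attains its point-to-point capacity simultaneously. With a single receiver, known interference costs nothing. We determine what happens when the two features are combined, by giving the exact capacity region in explicit form for any number $K$ of receivers and all powers and noise levels. The optimal scheme quantizes the interference in successive layers and rescales each layer by its own gain. The converse follows from a new entropy inequality that treats all noise levels jointly and holds at every blocklength. We then show that a code that reaches capacity at one receiver serves no other receiver better than Costa's code does. We also show that at low SNR the $K$-fold gain due to side information can shrink to one.

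**Index Terms**—Broadcast channel, receiver side information, dirty-paper coding, capacity region, extremal inequality.

## I. Introduction

Receivers often hold data that other receivers want. This happens in the downlink of a bidirectional relay [1], and in each multicast transmission of coded caching [2]. A transmitter, in turn, often knows part of the interference at its receivers, for example because it is sending that signal to other users. Each kind of knowledge removes one impairment completely. This paper determines how far the two can be used together.

### A. Multi-Rate Transmission and the Role of Side Information

Suppose that each receiver knows every message except its own. The transmitter can then assign an independent codeword to each tuple of messages, and each receiver searches only the codewords that agree with what it knows. On a Gaussian channel, all receivers thereby reach their individual capacities at once, however different these are. This follows from Tuncel's theorem on broadcasting with side information [3]; see also [1], [4].

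### B. Known Interference: Origin of the Difficulty and Prior Work

Costa [5], using the coding theorem of Gel'fand and Pinsker [6], showed that Gaussian interference known to the transmitter does not reduce the capacity of a Gaussian link. The same holds for the Gaussian broadcast channel without side information [7], [8], where each receiver has its own layer. Costa's code, however, contains a scaling factor that is tuned to the noise level. In multi-rate transmission, one signal must serve several noise levels.

Oechtering and Skoglund [9] studied this problem for two receivers. They gave an inner bound with one auxiliary variable and an outer bound, and found the capacity region when one receiver also knows the state. Further bounds appear in [10], [11]. The closest work is that of Sima and Chen [12]. They enlarged the inner bound with a second auxiliary variable and proved it tight for two-receiver degraded discrete memoryless channels. Their region is a union over auxiliary distributions. To our knowledge, the optimal distributions for the Gaussian channel, and hence its capacity region, have not been determined even for two receivers.

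The problem differs from carbon copying onto dirty paper [13], where the receivers see different interferences. Here the interference is common, and only the noise levels differ.

### C. Contributions and Organization

We find the capacity region of the Gaussian channel for every $K$ (Theorem 1). It is described by two vectors of length $K+1$, without auxiliary distributions or time sharing. For $K=2$, our scheme is a Gaussian instance of the two-auxiliary coding of [12].

The main contribution is the converse, which rests on Lemma 2. We prove that lemma by interpolating toward a Gaussian law with two opposite rotations. This device is due to Wang and Chen [14], building on Geng and Nair [15], and was developed further by Xu, Guang, Lu and Chen [16]. Here it is applied directly to the $n$-letter variables, in a form in which the terms of the $K$ receivers telescope.

Three consequences follow. We find the best rates of all receivers when one of them is at capacity. We show that known interference can remove the entire $K$-fold gain. Finally, we extend Tuncel's source–channel theorem to this channel.

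Section II gives the model and Section III the scheme. Section IV contains the capacity results, Section V evaluates them, and Section VI concludes. The longer proofs are in the appendices.

*Notation:* Rates are in nats unless stated otherwise. We write $[K]=\{1,\dots,K\}$ and $x^+=\max\{x,0\}$. The standard basis of $\mathbb R^2$ is $e_1,e_2$, and $\succeq$ is the positive semidefinite order. For a random $2\times n$ matrix $V$, we set $\langle V\rangle=\frac1n\mathbb E[VV^{\mathsf T}]$. We write $V\sim\mathcal N(\Gamma)$ if the columns of $V$ are i.i.d. $\mathcal N(0,\Gamma)$.

## II. System Model and Problem Definition

Over $n$ channel uses, receiver $k\in[K]$ observes
$$Y_k=X+S+Z_k\in\mathbb R^n .$$
The interference $S$ has i.i.d. $\mathcal N(0,Q)$ entries, with $Q>0$. The noise $Z_k$ has i.i.d. $\mathcal N(0,N_k)$ entries and is independent of the messages, of $S$ and of $X$. The receivers are ordered so that $N_1\ge\dots\ge N_K>0$.

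The messages $W_1,\dots,W_K$ are uniform, have rates $R_1,\dots,R_K$, and are independent of each other and of $S$. The input $X$ is a possibly random function of the messages and of $S$, with $\mathbb E\|X\|^2\le nP$ and $P>0$. Receiver $k$ decodes $W_k$ from $Y_k$ and $(W_j)_{j\ne k}$. The capacity region $\mathcal C$ is the closure of the set of rate vectors for which all error probabilities can be made to vanish.

Let $C_k=\frac12\ln(1+P/N_k)$. Revealing $S$ to the receivers shows that $R_k\le C_k$. Without interference, these $K$ inequalities describe the whole region [3].

## III. Layered Dirty-Paper Scheme

The scheme has two parameters, the nonnegative vectors $a=(a_0,\dots,a_K)$ and $b=(b_0,\dots,b_K)$. We call the pair $(a,b)$ *admissible* if
$$\|a\|^2=Q,\qquad \|a-b\|^2\le P,\qquad a_K>0 .$$
The entry $a_j$ is the amplitude of layer $j$ in $S$, and $b_j$ is its amplitude in $X+S$. Define
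$$s_k=\sum_{j=k}^Ka_j^2,\qquad t_k=\sum_{j=k}^Kb_j^2\qquad(0\le k\le K),$$
and, for $k\in[K]$,
$$r_k(a,b)=\frac12\ln\frac{t_0+N_k}{t_k+N_k}-\frac12\ln\frac{Q}{s_k}. \tag{1}$$
Receiver $k$ will use layers $0,\dots,k-1$. The first term of (1) is the rate at which it can identify these layers. The second is the rate spent in matching them to the interference.

### A. Design of the Scheme

Fix a small $\epsilon>0$.

*1) Codebooks:* For each message tuple $w$ and each $j\in\{0,\dots,K-1\}$, draw a codebook $\mathcal U_j(w)$ of size
$$\Big\lceil\exp\Big\{n\Big(\tfrac12\ln\tfrac{s_j}{s_{j+1}}+\epsilon\Big)\Big\}\Big\rceil .$$
All codewords are independent and uniform on the sphere of radius $\sqrt n$. Drawing independently for each tuple is the device of [3].

*2) Encoding:* The transmitter quantizes $S$ in stages, as in successive refinement [17]. Let $S_0=S$. For $j=0,\dots,K-1$, it picks a codeword $u_j\in\mathcal U_j(w)$ whose orthogonal projection on $\operatorname{span}(u_0,\dots,u_{j-1},S_j)$ lies within distance $n^{1/4}$ of $(a_j/s_j)S_j$. It then sets $S_{j+1}=S_j-a_ju_j$. Finally, it sets $u_K=S_K/a_K$ and sends
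$$X=\sum_{j=0}^K(b_j-a_j)u_j,\qquad\text{so that}\qquad X+S=\sum_{j=0}^Kb_ju_j .$$
If some stage has no suitable codeword, or if $|\|S\|^2/n-Q|>n^{-1/4}$, it sends $X=0$.

*3) Decoding:* Let $\theta_k=\sqrt{(t_0-t_k)/(t_0+N_k)}$. Receiver $k$ considers the tuples $w'$ that agree with its side information. It accepts $w'$ if, for some choice of $u'_j\in\mathcal U_j(w')$, the cosine of the angle between $\sum_{j<k}b_ju'_j$ and $Y_k$ is at least $\theta_k-\epsilon$. It outputs the accepted tuple if there is exactly one.

**Lemma 1.** *For every admissible pair, $(r_k(a,b)^+)_{k\in[K]}\in\mathcal C$.*

*Proof:* See Appendix I. ∎

**Example 1.** For $\alpha\in[0,1]$, put $\omega=\sqrt{P+\alpha^2Q}$ and
$$a_0=\frac{\alpha Q}{\omega},\qquad b_0=\frac{P+\alpha Q}{\omega},\qquad a_K=\frac{\sqrt{PQ}}{\omega},\qquad b_K=(1-\alpha)a_K,$$
with all other entries zero. This pair is admissible, and (1) becomes
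$$R_k^{\rm Costa}(\alpha)=\frac12\ln\frac{P(P+Q+N_k)}{PQ(1-\alpha)^2+N_k(P+\alpha^2Q)}. \tag{2}$$
This is the rate of Costa's code with scaling factor $\alpha$ [5]. It equals $C_k$ at $\alpha_k=P/(P+N_k)$.

## IV. Capacity Analysis

### A. The Capacity Region

Define
$$\mathcal R=\bigcup_{(a,b)\text{ admissible}}\big\{R\in\mathbb R_+^K:\ R_k\le r_k(a,b)\text{ for all }k\in[K]\big\}.$$

**Theorem 1.** *For all $K$, $P$, $Q$ and $N_1\ge\dots\ge N_K>0$, the capacity region is $\mathcal C=\mathcal R$.*

The converse is a consequence of the following bound, which has no asymptotic term.

**Theorem 2.** *Let $W$ take finitely many values and be independent of $S$. Let $X$ be jointly distributed with $(W,S)$ in any way such that $\mathbb E\|X\|^2\le nP$, and let the noises be independent of $(W,S,X)$. Then*
$$\Big(\tfrac1nI(W;Y_1),\dots,\tfrac1nI(W;Y_K)\Big)\in\mathcal R .$$

*Proof:* See Appendix III. ∎

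*Proof of Theorem 1:* Lemma 1 gives $\mathcal R\subseteq\mathcal C$. Conversely, let $W=(W_1,\dots,W_K)$. For codes with vanishing error, Fano's inequality gives
$$n(R_k-o(1))\le I\big(W_k;Y_k\mid(W_j)_{j\ne k}\big)\le I(W;Y_k).$$
By Theorem 2, the vector with entries $(R_k-o(1))^+$ lies in $\mathcal R$. The set $\mathcal R$ is closed: the condition $r_K\ge0$ keeps $a_K$ bounded away from zero, so the contributing pairs form a compact set. Hence $R\in\mathcal R$. ∎

To prove Theorem 2, we must bound the $K$ entropies $h(Y_k\mid W)$ from below jointly. The next lemma does this.

**Lemma 2.** *Let $\mu_1,\dots,\mu_K\ge0$. Let $\Delta_1,\dots,\Delta_K$ and $M_0,\dots,M_K$ be positive semidefinite $2\times2$ matrices, and write*
$$B_k=\sum_{j\ge k}\Delta_j=\begin{pmatrix}s_k&c_k\\c_k&t_k\end{pmatrix},\qquad\sigma_k=t_k+N_k .$$
*Suppose that $s_K>0$ and that, for all $k\in[K]$,*
$$M_{k-1}-M_k=\mu_k\operatorname{diag}\Big(\frac1{s_k},-\frac1{\sigma_k}\Big),\qquad M_k\Delta_k=0 . \tag{3}$$
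*Let $S,T\in\mathbb R^n$ be any jointly distributed random vectors with finite second moments and finite $h(S)$, such that $(S,T)$ is independent of the noises. Let $V$ be the $2\times n$ matrix with rows $S$ and $T$. Then*
$$\frac1n\sum_{k=1}^K\mu_k\big[h(S)-h(T+Z_k)\big]\le\frac12\sum_{k=1}^K\mu_k\ln\frac{s_k}{\sigma_k}+\frac12\operatorname{tr}\big[M_0(\langle V\rangle-B_1)\big]. \tag{4}$$

*Proof:* See Appendix II. ∎

### B. Rates When One Receiver Is at Capacity

**Corollary 1.** *Fix $m\in[K]$. A nonnegative vector $R$ with $R_m=C_m$ belongs to $\mathcal C$ if and only if, for every $k$,*
$$R_k\le R_k^{\rm Costa}(\alpha_m)^+=\left[C_k-\frac12\ln\left(1+\frac{PQ\,(N_m-N_k)^2}{N_k(P+N_m)^2(P+Q+N_k)}\right)\right]^+. \tag{5}$$

*Proof:* See Appendix IV-A. ∎

**Remark 1.** Two receivers with different noise levels can therefore never both be at capacity, however weak the interference. Moreover, the right side of (5) stays bounded as $N_k\to0$, while $C_k\to\infty$. Keeping a weak receiver at capacity can thus cost a strong receiver an unbounded rate.

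### C. Loss of the Multi-Rate Gain at Low SNR

Taking $\alpha=1$ in (2) brings every receiver within half a bit of $C_k$. At low SNR this guarantee says nothing, and a better measure is the normalized sum $\sum_kR_k/C_k$. Its maximum is $K$ without interference. Time division among Costa codes gives the value $1$ and uses no side information.

**Corollary 2.** *Let $P<N_K$ and $\varepsilon_Q=(2\sqrt{PQ}+P+N_1)/Q$. Every $R\in\mathcal C$ satisfies*
$$\sum_{k=1}^K\frac{N_k-P}{P}\,(2R_k-\varepsilon_Q)\le1+8\sum_{k<l}\frac{N_l}{N_k}. \tag{6}$$
*In particular, for fixed $K$ and for $P=1$, $N_k=L^{K-k+1}$, $Q=L^{2K+2}$,*
$$\lim_{L\to\infty}\ \max_{R\in\mathcal C}\ \sum_{k=1}^K\frac{R_k}{C_k}=1 .$$

*Proof:* See Appendix IV-B. ∎

### D. Correlated Side Information

Let $(A,A_1,\dots,A_K)$ be a finite-alphabet memoryless source, independent of the interference and the noises. The transmitter sees $\ell$ letters of $A$ and uses the channel $n=\lfloor\beta\ell\rfloor$ times. Receiver $k$ sees $A_k^\ell$ and must recover $A^\ell$ with vanishing error probability.

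**Corollary 3.** *Let $H=(H(A\mid A_k)/\beta)_{k\in[K]}$. Reliable transmission requires $H\in\mathcal R$. It is possible if some point of $\mathcal R$ strictly exceeds $H$ in every coordinate.*

*Proof:* Fano's inequality and the Markov chain $A_k^\ell-A^\ell-Y_k$ give
$$\ell\big(H(A\mid A_k)-o(1)\big)\le I(A^\ell;Y_k\mid A_k^\ell)\le I(A^\ell;Y_k).$$
Theorem 2 with $W=A^\ell$ then proves necessity. For sufficiency, we follow [3] and index the codebooks of Section III by source sequences. Receiver $k$ tests only the sequences jointly typical with $A_k^\ell$. There are at most $e^{\ell(H(A|A_k)+\epsilon)}$ of them, and they include $A^\ell$ with probability tending to one. The analysis of Appendix I applies with this number in place of $e^{nR_k}$. ∎

## V. Numerical Results

### A. Corner Points

Table I evaluates (5) for $P=1$, $Q=10$ and $(N_1,N_2,N_3)=(4,1,0.1)$.

**Table I.** Largest rates, in bits per channel use.

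| | $R_1$ | $R_2$ | $R_3$ |
|---|---|---|---|
| No interference | 0.161 | 0.500 | 1.730 |
| Receiver 1 at capacity | 0.161 | 0.311 | 0.382 |
| Receiver 2 at capacity | 0 | 0.500 | 0.981 |
| Receiver 3 at capacity | 0 | 0.180 | 1.730 |

### B. A Boundary Point That Uses Every Layer

Let $K=2$, $P=653$, $Q=990$ and $(N_1,N_2)=(537,25)$. Take $(a_0^2,a_1^2,a_2^2)=(374,216,400)$ and $b_j=g_ja_j$, with gains $(g_0,g_1,g_2)=(2,\frac12,\frac14)$. Then $t_0=1575$ and
$$(r_1,r_2)=\Big(\tfrac12\ln\tfrac{32}{15},\ \tfrac12\ln\tfrac{1280}{99}\Big).$$
In bits this is about $(0.547,1.846)$, whereas $(C_1,C_2)\approx(0.574,2.381)$.

The optimality conditions (12) and (13) of Appendix III hold with $\Delta_j=(a_j,b_j)^{\mathsf T}(a_j,b_j)$, $\mu=(924,100)$ and $\lambda=\nu=1$. These values give
$$\eta=\frac12,\qquad M_j=\begin{pmatrix}g_j&-1\\-1&1/g_j\end{pmatrix}.$$
The point therefore maximizes $924R_1+100R_2$ over $\mathcal C$.

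No pair with $a_1=b_1=0$ attains this point. Such a pair would have to make (14) asymptotically tight, so it would have $\|b\|^2=1575$. The two rates would then force $a_2^2=4096/7$ and $b_2^2=337/7$. These values give $\|a-b\|^2\approx656.9>P$.

## VI. Conclusions

We have determined the capacity region of the Gaussian broadcast channel with common known interference and complementary message side information, for any number of receivers. Rescaling successive quantization layers of the interference is optimal. Known interference is free with one receiver, and it is free without side information. Here it has a cost whenever the noise levels differ, and that cost can be the full factor $K$. Our argument does not cover partial message side information or receiver-dependent interference.

## Appendix I: Proof of Lemma 1

We may assume that $\|a-b\|^2<P$. The boundary case follows by moving $b$ slightly toward $a$, since $\mathcal C$ is closed.

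*Encoding.* The condition on $\|S\|^2$ holds with probability tending to one. We claim that, if it holds and stages $0,\dots,j-1$ succeed, then the Gram matrix of $(u_0,\dots,u_{j-1},S_j)$ divided by $n$ equals
$$\operatorname{diag}(1,\dots,1,s_j)+O(n^{-1/4}).$$
This is true for $j=0$. If it is true for $j$, the selection rule gives $u_j^{\mathsf T}u_i/n=O(n^{-1/4})$ for $i<j$, and $u_j^{\mathsf T}S_j/n=a_j+O(n^{-1/4})$. The claim for $j+1$ follows from $S_{j+1}=S_j-a_ju_j$ and $s_{j+1}=s_j-a_j^2$.

The projection of a uniform unit vector on a fixed subspace of dimension $j+1$ has density $n^{O(1)}(1-\|z\|^2)^{(n-j-3)/2}$. After scaling by $1/\sqrt n$, the selection rule asks this projection to lie in a ball of radius $n^{-1/4}$. The center of the ball has squared norm $a_j^2/s_j+o(1)$, and $a_j^2/s_j<1$. Each codeword is thus suitable with probability
$$\exp\Big\{-\frac n2\ln\frac{s_j}{s_{j+1}}+o(n)\Big\}.$$
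By the choice of codebook sizes, all stages succeed with probability tending to one. On success, the Gram matrix of $(u_0,\dots,u_K)$ is $n(I+o(1))$. Hence $\|X\|^2\le nP$ always holds for large $n$.

*Decoding.* Only receivers with $r_k>0$ matter, and for them $\theta_k>0$. Take $\epsilon<\theta_k$, and let $v=\sum_{j<k}b_ju_j$. In probability,
$$\frac{\|v\|^2}n\to t_0-t_k,\qquad\frac{v^{\mathsf T}Y_k}n\to t_0-t_k,\qquad\frac{\|Y_k\|^2}n\to t_0+N_k .$$
The cosine tends to $\theta_k$, so the true tuple is accepted with probability tending to one.

The codebooks of any other tuple are independent of $Y_k$. Each test vector built from them has a uniformly distributed direction, so it passes with probability at most
$$\exp\Big\{\frac n2\ln\big(1-(\theta_k-\epsilon)^2\big)+o(n)\Big\}.$$
There are at most $\exp\{n(R_k+\frac12\ln\frac Q{s_k}+K\epsilon+o(1))\}$ such vectors. Since $1-\theta_k^2=(t_k+N_k)/(t_0+N_k)$, the union bound vanishes when $R_k<r_k$ and $\epsilon$ is small. Averaging over the codebooks yields a deterministic code. ∎

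## Appendix II: Proof of Lemma 2

Write $Y_k=T+Z_k$. For $\tau>0$, define
$$\kappa=\frac{\tau}{1+\tau^2},\qquad\Gamma_k=\begin{pmatrix}\tau^2s_k&-c_k\\-c_k&N_k+\sigma_k/\tau^2\end{pmatrix},\qquad L_k=\begin{pmatrix}\tau s_k&0\\0&\sigma_k/\tau\end{pmatrix}.$$
Set $N_{K+1}=0$ and $\Gamma_{K+1}=L_{K+1}=0$. For $k\in[K]$, the matrix $\Gamma_k$ is positive definite, because $s_k>0$ and $c_k^2\le s_kt_k<s_k\sigma_k$.

Let $O_k=V+G_k$, where $G_k\sim\mathcal N(\Gamma_k)$ is independent of $V$, and define
$$\psi_k(\tau)=\tfrac1nh(O_k)+\ln\kappa .$$
We first bound $\psi_k$ at the two ends of $(0,\infty)$. We then bound the derivative of $\sum_k\mu_k\psi_k$.

### A. The Endpoints

Let $S',Y'$ be the rows of an $\mathcal N(B_k+N_ke_2e_2^{\mathsf T})$ matrix that is independent of $(S,Y_k)$. Then $O_k$ has the law of $(S+\tau S',\,Y_k-Y'/\tau)$.

For small $\tau$, we scale the second row by $\tau$ and obtain
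$$\begin{aligned}n\psi_k+n\ln(1+\tau^2)&=h(\tau Y_k-Y')+h(S+\tau S'\mid\tau Y_k-Y')\\&\ge h(Y')+h(S\mid S',\tau Y_k-Y')\\&=h(Y')+h(S)-I(S;\tau Y_k-Y'\mid S').\end{aligned}$$
Given $S'$, the entries of $Y'$ are independent Gaussians of variance $\sigma_k-c_k^2/s_k\ge N_k$. The mutual information is therefore at most $\frac n2\ln\big(1+\tau^2\mathbb E\|Y_k\|^2/(nN_k)\big)$, which vanishes as $\tau\to0$.

For large $\tau$, we scale the first row by $1/\tau$ and use $\tau\kappa\le1$ to obtain
$$n\psi_k\le h(S'+S/\tau)+h(Y_k-Y'/\tau).$$
The first term is at most $\frac n2\ln2\pi e\big(s_k+\mathbb E\|S\|^2/(n\tau^2)\big)$. The second exceeds $h(Y_k)$ by
$$I(Y';Y_k-Y'/\tau)\le I(Y';Z_k-Y'/\tau)=\frac n2\ln\Big(1+\frac{\sigma_k}{\tau^2N_k}\Big).$$
Altogether,
$$\liminf_{\tau\to0}\psi_k\ge\frac{h(S)}n+\frac12\ln2\pi e\sigma_k,\qquad\limsup_{\tau\to\infty}\psi_k\le\frac{h(Y_k)}n+\frac12\ln2\pi es_k . \tag{7}$$

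### B. The Derivative

The matrix $O_k$ has a smooth positive density $p_k$. Let $\rho_k=(\nabla\ln p_k)(O_k)$ be its score, a $2\times n$ matrix with rows $\rho_k^{(1)}$ and $\rho_k^{(2)}$. Since $\rho_k=-\Gamma_k^{-1}\mathbb E[G_k\mid O_k]$, the matrix $J_k=\langle\rho_k\rangle$ is finite.

De Bruijn's identity in matrix form [18] states that the gradient of $\frac1nh(O_k)$ with respect to $\Gamma_k$ is $\frac12J_k$. Hence
$$\tau\psi_k'=\tau^2s_k(J_k)_{11}-\frac{\sigma_k}{\tau^2}(J_k)_{22}+\frac{1-\tau^2}{1+\tau^2}.$$
Put $F_k=L_kJ_kL_k-\kappa L_k$ and $F_{K+1}=0$. The right side above equals $(F_k)_{11}/s_k-(F_k)_{22}/\sigma_k$. By the first condition in (3), we have $\mu_k\tau\psi_k'=\operatorname{tr}[(M_{k-1}-M_k)F_k]$. Summation by parts gives
$$\tau\sum_{k=1}^K\mu_k\psi_k'=\operatorname{tr}[M_0F_1]+\sum_{k=1}^K\operatorname{tr}\big[M_k(F_{k+1}-F_k)\big]. \tag{8}$$

### C. Comparison of Consecutive Receivers

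We show that each term of the last sum in (8) is nonnegative. Fix $k$. Write $\Delta_k=(\delta_{ij})$, $M_k=(m_{ij})$, $v=N_k-N_{k+1}\ge0$ and $\Lambda=\operatorname{diag}(\tau,-1/\tau)$. Then
$$\Gamma_k-\Gamma_{k+1}=\Lambda\Delta_k\Lambda+v(1+\tau^{-2})e_2e_2^{\mathsf T}.$$
With $O_{K+1}=V$, we may therefore realize
$$O_k=O_{k+1}+\Lambda\Xi+\sqrt{1+\tau^{-2}}\;e_2\zeta .$$
Here $\Xi\sim\mathcal N(\Delta_k)$, the row vector $\zeta$ has i.i.d. $\mathcal N(0,v)$ entries, and $O_{k+1},\Xi,\zeta$ are independent. Let $\xi$ be the first row of $\Xi$. Gaussian integration by parts gives
$$\mathbb E[\xi\mid O_k]=-\tau\delta_{11}\rho_k^{(1)}+\frac{\delta_{12}}\tau\rho_k^{(2)},\qquad\mathbb E[\zeta\mid O_k]=-v\sqrt{1+\tau^{-2}}\,\rho_k^{(2)} .$$
Since $L_k-L_{k+1}=\operatorname{diag}\big(\tau\delta_{11},(\delta_{22}+v)/\tau\big)$, it follows that
$$(L_k-L_{k+1})\rho_k=-\mathbb E\Big[e_1\xi+\frac{e_2\zeta}{\sqrt{1+\tau^2}}\ \Big|\ O_k\Big]+\frac1\tau\Delta_ke_2\,\rho_k^{(2)} .$$

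The last term vanishes on multiplication by $M_k^{1/2}$, because $M_k\Delta_k=0$. For $k<K$ we also have $\rho_k=\mathbb E[\rho_{k+1}\mid O_k]$, which is the score identity for a sum of independent variables [19]. Reading $L_{K+1}\rho_{K+1}$ as zero, we obtain for every $k\in[K]$
$$M_k^{1/2}L_k\rho_k=\mathbb E\Big[M_k^{1/2}\Big(L_{k+1}\rho_{k+1}-e_1\xi-\frac{e_2\zeta}{\sqrt{1+\tau^2}}\Big)\ \Big|\ O_k\Big].$$
The three terms inside are independent and centered. Conditional expectation does not increase the mean squared norm, so
$$\operatorname{tr}[M_kL_kJ_kL_k]\le\operatorname{tr}[M_kL_{k+1}J_{k+1}L_{k+1}]+m_{11}\delta_{11}+\frac{m_{22}v}{1+\tau^2}.$$
The diagonal entries of $M_k\Delta_k=0$ give $m_{11}\delta_{11}=-m_{12}\delta_{12}=m_{22}\delta_{22}$. The last two terms above therefore sum to
$$\frac{\tau^2m_{11}\delta_{11}+m_{22}(\delta_{22}+v)}{1+\tau^2}=\kappa\operatorname{tr}[M_k(L_k-L_{k+1})].$$
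Rearranging gives
$$\operatorname{tr}[M_k(F_{k+1}-F_k)]\ge0 . \tag{9}$$

### D. The First Term and Integration

Integration by parts gives $\frac1n\mathbb E[\rho_1O_1^{\mathsf T}]=-I$. Hence
$$0\preceq\langle L_1\rho_1+\kappa O_1\rangle=L_1J_1L_1-2\kappa L_1+\kappa^2(\langle V\rangle+\Gamma_1).$$
The definitions give $B_1+\Gamma_1=L_1/\kappa$, so
$$F_1\succeq-\kappa^2(\langle V\rangle-B_1). \tag{10}$$
Let $\chi=\operatorname{tr}[M_0(\langle V\rangle-B_1)]$. Since $M_0\succeq0$, relations (8)–(10) yield $\sum_k\mu_k\psi_k'\ge-\chi\tau/(1+\tau^2)^2$. Thus
$$\sum_k\mu_k\psi_k(\tau)-\frac{\chi}{2(1+\tau^2)}$$
is nondecreasing on $(0,\infty)$. Comparing its limits at $0$ and $\infty$ by means of (7) gives (4). ∎

## Appendix III: Proof of Theorem 2

Put $I_k=\frac1nI(W;Y_k)$ and $D=\begin{pmatrix}1&-1\\-1&1\end{pmatrix}$. We choose the layering that best dominates the vector $(I_k)$, extract multipliers from it, and use them in Lemma 2.

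### A. Choice of the Multipliers

For positive semidefinite $2\times2$ matrices $\Delta_0,\dots,\Delta_K$, let $B_k=\sum_{j\ge k}\Delta_j$. Let $s_k,t_k$ be the diagonal entries of $B_k$, put $\sigma_k=t_k+N_k$, and define $r_k$ by (1). Let $\mathcal K$ be the set of these tuples that satisfy
$$s_0=Q,\qquad\operatorname{tr}[DB_0]\le P .$$
This set is convex and compact. It has a strictly feasible point, namely $\Delta_j=\frac Q{K+1}\begin{pmatrix}1&1\\1&1+\epsilon\end{pmatrix}$ with $0<\epsilon<P/Q$.

The function $\min_ke^{2(r_k-I_k)}$ is continuous on $\mathcal K$ and positive at that point. Fix a maximizer. It has $s_K>0$, so every $r_k$ is differentiable there. At this maximizer, let
$$\delta=\min_k(r_k-I_k). \tag{11}$$

It suffices to prove that $\delta\ge0$. Indeed, set $a_j=\sqrt{(\Delta_j)_{11}}$ and $b_j=\sqrt{(\Delta_j)_{22}}$. Then $(a_j-b_j)^2\le\operatorname{tr}[D\Delta_j]$, so $(a,b)$ is admissible, and it has the same values $r_k$.

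Call $k$ *active* if it attains the minimum in (11). No direction from the maximizer into $\mathcal K$ gives a positive derivative to all active $r_k$. By the minimax theorem, there is a probability vector $\mu$, supported on the active indices, such that the linearization of $2\sum_k\mu_kr_k$ is maximized over $\mathcal K$ at the same point.

The gradient of $2\sum_k\mu_kr_k$ with respect to $\Delta_j$ is
$$\nabla_j=\operatorname{diag}\Big(\sum_{k=1}^j\frac{\mu_k}{s_k},\ \ \eta-\sum_{k=1}^j\frac{\mu_k}{\sigma_k}\Big),\qquad\eta=\sum_{k=1}^K\frac{\mu_k}{t_0+N_k}.$$
The linearized problem is a strictly feasible semidefinite program. Duality provides $\lambda\ge0$ and $\nu\in\mathbb R$ such that, for $j=0,\dots,K$,
$$M_j:=\lambda D+\nu e_1e_1^{\mathsf T}-\nabla_j\succeq0,\qquad M_j\Delta_j=0, \tag{12}$$
and
$$\lambda\big(P-\operatorname{tr}[DB_0]\big)=0 . \tag{13}$$
These matrices satisfy (3).

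### B. The Weighted Bound

Let $T=X+S$, and let $V$ have rows $S$ and $T$. Write $\bar B=\langle V\rangle$ and $\bar t=\bar B_{22}$. Then $\bar B_{11}=Q$ and $\operatorname{tr}[D\bar B]=\frac1n\mathbb E\|X\|^2\le P$.

Apply Lemma 2 conditionally on each value of $W$, and average. We have $h(S\mid W)=\frac n2\ln2\pi eQ$. Also $M_0B_1=M_0B_0$, because $M_0\Delta_0=0$. Therefore
$$-\frac1n\sum_k\mu_kh(Y_k\mid W)\le\frac12\sum_k\mu_k\ln\frac{s_k}{2\pi eQ\sigma_k}+\frac12\operatorname{tr}[M_0(\bar B-B_0)].$$
The Gaussian maximum-entropy bound and the concavity of the logarithm give
$$\frac{h(Y_k)}n\le\frac12\ln2\pi e(\bar t+N_k)\le\frac12\ln2\pi e(t_0+N_k)+\frac{\bar t-t_0}{2(t_0+N_k)}. \tag{14}$$
Multiply (14) by $\mu_k$, sum over $k$, and add the previous bound. Since $M_0+\eta e_2e_2^{\mathsf T}=\lambda D+\nu e_1e_1^{\mathsf T}$, we get
$$\sum_k\mu_kI_k\le\sum_k\mu_kr_k+\frac\lambda2\operatorname{tr}[D(\bar B-B_0)]+\frac\nu2(\bar B_{11}-s_0)\le\sum_k\mu_kr_k .$$
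The last step uses (13) and $\bar B_{11}=s_0=Q$.

As $\mu$ is a probability vector supported on the active indices, $\sum_k\mu_kr_k=\sum_k\mu_kI_k+\delta$. Hence $\delta\ge0$. ∎

## Appendix IV: Proofs for Sections IV-B and IV-C

### A. Proof of Corollary 1

Sufficiency follows from Lemma 1 and Example 1. The equality in (5) holds because the denominator in (2) equals
$$Q(P+N_k)(\alpha-\alpha_k)^2+\frac{PN_k(P+Q+N_k)}{P+N_k}.$$

For necessity, Theorem 1 gives an admissible pair with $R_k\le r_k$ for all $k$. Let $G_0,\dots,G_K$ be independent standard Gaussian scalars. In this subsection, define the scalars
$$S=\sum_ja_jG_j,\qquad X=\sum_j(b_j-a_j)G_j,\qquad Y=X+S+Z_m,$$
and let $U=(G_0,\dots,G_{m-1})$. Then
$$C_m\le r_m=I(U;Y)-I(U;S)=I(X;Y\mid S)-I(X;Y\mid U,S)-I(U;S\mid Y).$$
Since $I(X;Y\mid S)\le C_m$, three equalities are forced.

1. $I(X;Y\mid S)=C_m$. Hence $X$ is independent of $S$ and has variance $P$, and $t_0=P+Q$.
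2. $I(X;Y\mid U,S)=0$. Hence $X$ is a linear function of $(U,S)$. For some real $\alpha$, we thus have $b_j-a_j=-\alpha a_j$ for all $j\ge m$.
3. $I(U;S\mid Y)=0$. Hence $\operatorname{Cov}(G_j,S\mid Y)=0$ for $j<m$. This reads $b_j-a_j=\gamma a_j$, with $\gamma=(P+N_m)/Q$.

The conditions $\mathbb E[XS]=0$ and $\mathbb E[X^2]=P$ now become
$$\gamma(Q-s_m)=\alpha s_m,\qquad\gamma^2(Q-s_m)+\alpha^2s_m=P .$$
By the first equation, the left side of the second equals $\alpha\gamma Q$. Therefore
$$\alpha=\alpha_m,\qquad s_m=\frac{PQ}{P+\alpha_m^2Q},\qquad t_m=(1-\alpha_m)^2s_m .$$
Substituting $(s_m,t_m)$ for $(s_k,t_k)$ in (1) gives $R_k^{\rm Costa}(\alpha_m)$.

For $k>m$, we have $t_k=(1-\alpha_m)^2s_k$ and $s_k\le s_m$. The ratio $s_k/(t_k+N_k)$ increases with $s_k$, so $r_k\le R_k^{\rm Costa}(\alpha_m)$.

For $k<m$, we have $t_k=t_0-(1+\gamma)^2(Q-s_k)$ and $s_k\in[s_m,Q]$. The ratio is then linear-fractional in $s_k$ with a positive denominator, so it is largest at an endpoint. The two endpoints give the rates $R_k^{\rm Costa}(\alpha_m)$ and $0$. ∎

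### B. Proof of Corollary 2

Take an admissible pair with $R_k\le r_k$ for all $k$. Let $d=a-b$, $\sigma_k=t_k+N_k$ and $N_k'=N_k-P>0$. Since $t_0\le(\sqrt Q+\sqrt P)^2$, we have $(t_0+N_k)/Q\le1+\varepsilon_Q$. We also have $s_k\le t_k+2\sum_{j\ge k}b_jd_j+P$. The inequality $\ln x\le x-1$ gives
$$2R_k-\varepsilon_Q\le\frac{s_k-\sigma_k}{\sigma_k}\le\frac{2\sum_{j\ge k}b_jd_j-N_k'}{\sigma_k}.$$

Let $f_k\in\mathbb R^{K+1}$ have entries $N_k'b_j/\sigma_k$ for $j\ge k$, and zero entries otherwise. Let $\phi_k=N_k'/\sqrt{\sigma_k}$. Then $\|f_k\|\le\phi_k$ and
$$N_k'(2R_k-\varepsilon_Q)\le2f_k^{\mathsf T}d-\phi_k^2 . \tag{15}$$
Let $\mathcal A$ be the set of $k$ for which the right side of (15) is positive. For $k\in\mathcal A$, the Cauchy–Schwarz inequality gives $\phi_k^2\le4P$. For $k<l$ in $\mathcal A$, it follows that
$$f_k^{\mathsf T}f_l=\frac{N_k'N_l't_l}{\sigma_k\sigma_l}\le\phi_k^2\frac{N_l'}{N_k'}\le4P\frac{N_l}{N_k}.$$
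Put $f=\sum_{k\in\mathcal A}f_k$. Summing (15) and using $2f^{\mathsf T}d\le P+\|f\|^2$, we obtain
$$\sum_{k=1}^KN_k'(2R_k-\varepsilon_Q)\le P+\|f\|^2-\sum_{k\in\mathcal A}\phi_k^2\le P+8P\sum_{k<l}\frac{N_l}{N_k},$$
which is (6).

For the stated parameters, $N_1\varepsilon_Q=O(1/L)$, so (6) gives $\sum_k2(N_k-1)R_k\le1+O(1/L)$. Moreover, $C_k\ge1/(2(N_k+1))$ and $R_k\le C_k\le1/(2L)$. Hence
$$\sum_k\frac{R_k}{C_k}\le\sum_k2(N_k+1)R_k\le1+O(1/L).$$
Serving a single receiver with Costa's code attains the value $1$. ∎
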